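\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OV}{\mathsf{OV}}
\newcommand{\kOV}{\mathsf{kOV}}
\newcommand{\kInt}{\mathsf{kInt}_{n,d}}
\newcommand{\Int}{\mathsf{Int}_{n,d}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\trim}{\operatorname{trim}}

\title{Nearly Tight Monotone Lower Bounds for $k$-Orthogonal Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $k$ lists of $n$ subsets of $[d]$, the function $\kInt$ tests whether every choice of one set per list has a common element. It is the negation of $k$-Orthogonal Vectors, and exhaustive search computes it with a monotone circuit of size $O(n^kd)$. Choudhury, Limaye, Sreenivasaiah and Srinivasan proved a monotone lower bound of $n^{2-\epsilon}$ for $k=2$ and $d\ge c(\epsilon)\log n$. We determine the monotone complexity up to a polylogarithmic factor, for every fixed $k\geq 2$ and every $d\ge c_k\log n$.
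\begin{itemize}
\item Monotone circuits need $n^kd/\mathrm{polylog}(n)$ gates throughout this range. In particular the monotone $\kOV$ conjecture holds for every $k$, in a dimension that does not depend on $\epsilon$.
\item For two lists, dimension $5\log_2 n$ already forces $\Omega(n^2/\log^2 n)$ gates.
\item For $d\ge n^{6k}$ the monotone complexity is $\Theta(n^kd)$.
\end{itemize}
\end{abstract}

\section{Introduction}

\noindent\textbf{Motivation.}
An instance of $k$-Orthogonal Vectors ($\kOV$) consists of $k$ lists of $n$ vectors in $\{0,1\}^d$. One must decide whether some choice of one vector per list has coordinatewise product zero. The \emph{$\kOV$ conjecture} asserts that for all $k\ge2$ and $\epsilon>0$ there is a $c$ such that time $O(n^{k-\epsilon})$ does not suffice in dimension $c\log n$. Many conditional lower bounds rest on it~\cite{Wil05,VW18}. Kane and Williams~\cite{KW19} began the study of the conjecture in restricted models, where it can be proved outright.

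Monotone circuits are a natural such model, because the negation of $\kOV$ is monotone. We identify vectors with subsets of $[d]$.

\begin{definition}
For lists $A_1,\dots,A_k$ of $n$ subsets of $[d]$ each, $\kInt(A_1,\dots,A_k)=1$ if and only if $a_1\cap\dots\cap a_k\ne\emptyset$ for all $a_1\in A_1,\dots,a_k\in A_k$. For $k=2$ we write $\Int$.
\end{definition}

Written out as a formula, this definition has fewer than $kn^kd$ gates. Choudhury, Limaye, Sreenivasaiah and Srinivasan~\cite[Theorem~5]{CLSS26} showed that $\Int$ needs $\Omega(n^{2-\epsilon})$ monotone gates when $d\ge c\log n$, where $c$ is of order $1/\epsilon^2$. For $k\ge3$ they obtained the exponent $k-\epsilon$ by a reduction from Clique. That reduction needs dimension $\exp((\log n)^{1/2+o(1)})$, and they point out that even optimal bounds for Clique would not bring it down to $O(\log n)$. Their work thus leaves three questions. Does the monotone conjecture hold for $k\geq3$? Must $c$ grow as $\epsilon$ shrinks? Is the factor $d$ in the upper bound necessary?

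\medskip
\noindent\textbf{Results.}
We answer all three. Throughout, $k\ge 2$ is fixed, $n$ is sufficiently large in terms of $k$, implied constants depend only on $k$, and $\log$ is to base two. Put $c_k=2k(24k^2)^k$.

\begin{theorem}\label{thm:main}
For every $d\ge c_k\log n$, any monotone circuit computing $\kInt$ has size
\[
\Omega\bigl(n^kd/(\log n)^{4k^2+5}\bigr).
\]
\end{theorem}

Logarithmic dimension is necessary here, since circuits of size $n^{1+o(1)}$ exist for $d=o(\log n)$ (Section~\ref{sec:prelim}). Theorem~\ref{thm:main} combines three sharper statements, one for each range of $d$.

\medskip
\noindent\textbf{Logarithmic dimension.}
The first statement proves the monotone $\kOV$ conjecture.

\begin{theorem}\label{thm:low}
For $d\ge c_k\log n$, any monotone circuit computing $\kInt$ has size $\Omega(n^k/(\log n)^{4k(k-1)})$. For $d\ge5\log n$, any monotone circuit computing $\Int$ has size $\Omega(n^2/\log^2n)$.
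\end{theorem}

This is stronger than the conjecture asks, as one constant serves for every $\epsilon$. The analogous statement for algorithms is false: for each fixed $c$, two lists in dimension $c\log n$ can be handled in time $n^{2-1/O(\log c)}$~\cite{AWY15,CW21}.

\medskip
\noindent\textbf{Larger dimension.}
The other two statements supply the factor $d$. The second of them is tight up to a constant.

\begin{theorem}\label{thm:mid}
For $(\log n)^{4k+5}\le d\le n^{6k}$, any monotone circuit computing $\kInt$ has size $\Omega(n^kd/(\log n)^{4k+4})$.
\end{theorem}

\begin{theorem}\label{thm:high}
For $d\ge n^{6k}$, the minimum size of a monotone circuit computing $\kInt$ lies between $n^kd/(16k)$ and $kn^kd$.
\end{theorem}

Theorem~\ref{thm:main} follows by using Theorem~\ref{thm:low} when $d\le(\log n)^{4k+5}$ and the other two theorems otherwise. We do not know whether the polylogarithmic loss can be removed for $d<n^{6k}$; see Remark~\ref{rem:open}.

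\subsection{Techniques}

All three proofs use Razborov's approximation method~\cite{Raz85}. They are applied to the dual function, which asks whether some $k$ sets, one per list, cover $[d]$. The $1$-inputs are obtained by planting a random partition of $[d]$ in $k$ random positions, as in~\cite{CLSS26} for $k=2$.

\medskip
\noindent\textbf{Logarithmic dimension.}
The approximators of~\cite{CLSS26} are built from arbitrary monotone functions of single vectors. We allow functions of up to $k-1$ vectors. Instead of discarding those of small measure, we close the approximator under conditional probabilities, in the style of Alon and Boppana~\cite{AB87} and Rossman~\cite{Ros14}. For $k=2$, Harris's inequality then bounds the error of an AND gate directly. For larger $k$ we show that, for most partitions, the accepted partial tuples all meet a small set of positions that is fixed in advance. Iterating this bounds their number.

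\medskip
\noindent\textbf{Intermediate dimension.}
Here the approximators are CNFs of logarithmic width, kept small by Rossman's robust sunflowers~\cite{Ros14}. The usual gate-by-gate error bound is not available on the planted input. It does hold after we erase $\mathrm{polylog}(n)$ random coordinates, although this turns the input into a $0$-input. We show that a small circuit has few gates that need all $k$ planted sets, and that every other gate is unlikely to notice the erasures. Its approximators therefore cannot tell the two inputs apart.

\medskip
\noindent\textbf{Large dimension.}
To lose only a constant, we choose the $0$-input after seeing the circuit. Each OR gate distributes constant total weight over the pairs (tuple, coordinate) that it checks. The $0$-input then leaves each tuple uncovered in one coordinate, avoiding the heavy pairs.

\subsection{Other related work}

For Boolean matrix multiplication, the naive monotone circuit is exactly optimal~\cite{Pat75,MG76}. Those proofs concern a function with many outputs. For formulas, a tight $\Omega(n^2d)$ bound for $\OV$ appears in~\cite{CLSS26}, improving~\cite{KW19}. For constant-depth circuits with negations, Lin~\cite{Lin26} proves $n^{\Omega(k)}$ in dimension $O(k\log n)$, and Chukhin~\cite{Chu26} proves $n^{k-\epsilon}$ in polylogarithmic dimension. Our circuits have no negations but have arbitrary depth.

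\section{Preliminaries}\label{sec:prelim}

A monotone circuit has AND and OR gates of fan-in two, and its leaves are variables or constants. Its size is its number of gates. A \emph{node} is a gate or a leaf, and we identify it with the function it computes. A clause is a set of variables, read as their OR. Its width is its cardinality.

An input $X$ has $kn$ \emph{rows} $X_\rho\subseteq[d]$, divided into $k$ lists, and $d$ \emph{columns}. The variable $x_{\rho,t}$ records whether $t\in X_\rho$. A \emph{partial tuple} is a set $\alpha$ of rows with at most one from each list. Its \emph{type} is the set of lists that it meets. It is a \emph{tuple} if its type is $[k]$, and \emph{proper} otherwise. Define
\[
\Cov(X)=1\iff \bigcup_{\rho\in i}X_\rho=[d]\ \text{ for some tuple } i.
\]
Then $\Cov(X)=\neg\kInt(\neg X)$. Exchanging AND with OR and $0$ with $1$ shows that the two functions have the same monotone complexity. We work with $\Cov$ from now on.

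For a colouring $\pi\colon[d]\to[k]$, write $S_r=\pi^{-1}(r)$. For a partial tuple $\alpha$, let $P_{\alpha,\pi}$ be the input in which the row of $\alpha$ in list $r$ equals $S_r$ for each $r$ in its type, and all other rows are empty. The \emph{planted input} is $P=P_{i,\pi}$, where the tuple $i$ and the colouring $\pi$ are uniform and independent. It always satisfies $\Cov(P)=1$. Taking an OR over all $\pi$ of the test ``each list $r$ has a row containing $S_r$'' gives a monotone circuit of size $O(k^dnd)$, as observed for $k=2$ in~\cite{CLSS26}.

Let $\mu_q$ be the distribution with independent bits, each equal to $1$ with probability $q$. By a union bound,
\begin{equation}\label{eq:neg}
\Pr_{Y\sim\mu_q}[\Cov(Y)=1]\le n^k\bigl(1-(1-q)^k\bigr)^d .
\end{equation}
A \emph{$\theta$-random} set contains each element independently with probability $\theta$. We use three standard inequalities.

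\begin{fact}[Harris~\cite{Har60}]
Under $\mu_q$, an increasing event $A$ and a decreasing event $B$ satisfy $\Pr[A\cap B]\le\Pr[A]\Pr[B]$.
\end{fact}

\begin{fact}[Janson; see {\cite[Theorem~2.14]{JLR00}}]
Let $\mathcal L$ be a nonempty family of nonempty sets. Put $\lambda=\sum_{S\in\mathcal L}\theta^{|S|}$ and $\bar\Delta=\sum\theta^{|S\cup S'|}$, summed over ordered pairs of intersecting members, including $S=S'$. A $\theta$-random set contains no member of $\mathcal L$ with probability at most $\exp(-\lambda^2/(2\bar\Delta))$.
\end{fact}

\begin{fact}[Paley--Zygmund]
If $Z\ge0$ and $\E Z>0$, then $\Pr[Z\ge\E Z/2]\ge(\E Z)^2/(4\,\E Z^2)$.
\end{fact}

Parameters and the meaning of ``approximator'' are local to each section.

\section{Monotone version of the $\kOV$ conjecture}\label{sec:low}

This section proves Theorem~\ref{thm:low}.

\subsubsection*{Distributions and approximators}

We compare $P$ with $Y\sim\mu_q$, for a constant $q\in(0,1)$ to be chosen. Put $\varepsilon=n^{-3k}$ and $L=\ln(1/\varepsilon)=O(\log n)$. If $z$ assigns a set to each row of $\alpha$, let $X^{\alpha\gets z}$ be $X$ with these rows overwritten by $z$. Let $X|_\alpha$ be $X$ with all rows outside $\alpha$ emptied.

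\begin{definition}
A monotone function $g$ is \emph{narrow} if it is an OR of monotone functions, each depending only on the rows of one proper partial tuple. It is \emph{closed} if, for every proper $\alpha$ (possibly empty) and every $z$,
\[
\Pr[g(Y^{\alpha\gets z})=0]\le\varepsilon\quad\Longrightarrow\quad g(0^{\alpha\gets z})=1 .
\]
An \emph{approximator} is a narrow closed function.
\end{definition}

\begin{lemma}\label{lem:closure}
For every narrow $g$ there is an approximator $\cl(g)\ge g$ with $\Pr[\cl(g)(Y)\ne g(Y)]\le\varepsilon(n+1)^k$.
\end{lemma}

\begin{proof}
While some $(\alpha,z)$ violates closedness, replace $g$ by $g\vee[X_\alpha\ge z]$. This keeps $g$ narrow and increases it strictly, so the process ends.

An input newly accepted in this step has $X_\alpha=z'$ for some $z'\ge z$ with $g(0^{\alpha\gets z'})=0$. By independence of the rows and monotonicity,
\[
\Pr[Y_\alpha=z',\ g(Y)=0]\le\varepsilon\Pr[Y_\alpha=z'].
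\]
After the step, $0^{\alpha\gets z'}$ is accepted. Each pair $(\alpha,z')$ therefore contributes in at most one step. Summing over $z'$ and the at most $(n+1)^k$ choices of $\alpha$ gives the bound.
\end{proof}

\subsubsection*{Constructing the approximators}

For monotone $g$, let $\trim(g)(X)=\bigvee_{\alpha\text{ proper}}g(X|_\alpha)$. This is narrow and at most $g$, and it equals $g$ when $g$ is narrow. Constants and variables are approximators, since $k\geq 2$ and $1-q>\varepsilon$. We put $\tilde g=g$ at the leaves. At a gate $g=h\circ h'$ we put
\[
\tilde g=\cl\bigl(\trim(\tilde h\circ\tilde h')\bigr).
\]

Call a proper $\alpha$ \emph{minimal} for $(h,\pi)$ if $h(P_{\alpha,\pi})=1$ and no strict subset of $\alpha$ has this property. Let $N_h(\pi)$ count these $\alpha$. Let $N_{h,h'}(\pi)$ count the pairs $(\alpha,\alpha')$, minimal for $(h,\pi)$ and $(h',\pi)$ respectively, whose union is a tuple.

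\begin{lemma}\label{lem:framework}
Suppose that $\Pr[\Cov(Y)=1]\le1/2$. Suppose also that $B\ge1$, and that all approximators $h,h'$ satisfy $\E N_h\le n/2$ and $\E N_{h,h'}\le B$. Then any monotone circuit for $\Cov$ has size at least $n^k/(2B)$.
\end{lemma}

\begin{proof}
Take a circuit of size $s\le n^k$, and let $F$ be the approximator of its output. Unless some closure changes a value at $Y$, every node satisfies $\tilde g(Y)\le g(Y)$. Hence $\Pr[F(Y)=1]\le1/2+s\varepsilon(n+1)^k<1$, and $F$ is not the constant $1$.

If a narrow function accepts $P_{i,\pi}$, then $i$ contains one of its minimal partial tuples. Those of $F$ are nonempty, so $\Pr[F(P)=1]\le\E N_F/n\le1/2$.

If $F(P)=0$, then some gate $g=h\circ h'$ has $(\tilde h\circ\tilde h')(P)=1$ and $\tilde g(P)=0$. It is an AND gate, because an OR of narrow functions is narrow. Choose $\alpha,\alpha'\subseteq i$ minimal for $(\tilde h,\pi)$ and $(\tilde h',\pi)$. If $\alpha\cup\alpha'$ were proper, then $\trim(\tilde h\wedge\tilde h')$ would accept $P$. So $i=\alpha\cup\alpha'$, which for a given gate has probability at most $B/n^k$. Thus $sB/n^k\ge1/2$.
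\end{proof}

\subsubsection*{Error bounds for two lists}

\begin{lemma}\label{lem:two}
If $k=2$ and $q=1/2$, then all approximators satisfy $\E N_h\le L$ and $\E N_{h,h'}\le L^2$.
\end{lemma}

\begin{proof}
If $h\equiv1$, then $N_h=1$ and $N_{h,h'}=0$. Assume that neither function is the constant $1$. Then $h=\bigvee_\rho[X_\rho\in U_\rho]$, where $U_\rho$ is the upward closed family of sets that are accepted when placed alone in row $\rho$. Closedness for $\alpha=\emptyset$ gives
\[
\varepsilon<\Pr[h(Y)=0]=\prod_\rho\bigl(1-\mu_{1/2}(U_\rho)\bigr).
\]
Since $S_1$ and $S_2$ are each uniform, $\E N_h=\sum_\rho\mu_{1/2}(U_\rho)\le L$.

Define $U'_\rho$ from $h'$ in the same way. The sets $S_1$ and $S_2$ are complementary. For $r\ne r'$, Harris's inequality therefore gives
\[
\Pr[S_r\in U_\rho,\ S_{r'}\in U'_{\rho'}]\le\mu_{1/2}(U_\rho)\,\mu_{1/2}(U'_{\rho'}).
\]
Sum this over the pairs of rows $\rho,\rho'$ in different lists.
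\end{proof}

\subsubsection*{Error bounds for $k$ lists}

Now take $K=12k^2$ and $q=2^{-1/K}$. In the next two lemmas we fix a monotone function $g$, types $Q\subsetneq R\subsetneq[k]$, and a partial tuple $\alpha$ of type $Q$. We condition on the sets $S_Q=(S_r)_{r\in Q}$, which determine $P_{\alpha,\pi}$.

Put $J=R\setminus Q$ and $u=|J|$. An \emph{extension} is a partial tuple $e$ of type $J$. It is \emph{accepted} if $g(P_{\alpha\cup e,\pi})=1$. For a set $I$ of rows from the lists in $J$, let $\gamma(I)$ be the conditional probability that some extension $e\subseteq I$ is accepted. Let $Y_I$ be the input that agrees with $Y$ on $I$ and with $P_{\alpha,\pi}$ elsewhere.

\begin{lemma}\label{lem:compare}
$\Pr[g(Y_I)=1]\ge2^{-k}\gamma(I)^{1/K}$.
\end{lemma}

\begin{proof}
For sets $y=(y_r)_{r\in J}$, let $F_e(y)$ be the value of $g$ on $P_{\alpha,\pi}$ with the rows of $e$ overwritten by $y$. Put $F=\bigvee_{e\subseteq I}F_e$, and write $\mu_q(F)$ for its acceptance probability under $\mu_q$.

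Reveal the bits $[\pi(t)=r]$, for $t\in[d]$ and $r\in J$, one at a time. Each is $1$ with conditional probability at most $1/2$, because a colour outside $R$ remains at least as likely as $r$. So $(S_r)_{r\in J}$ can be coupled to lie below a sample of $\mu_{1/2}$, and $\gamma(I)\le\mu_{1/2}(F)$.

Next we use an argument from~\cite{CLSS26}. The bitwise AND of $K$ independent samples of $\mu_q$ has law $\mu_{1/2}$. If $F$ accepts the AND, it accepts all $K$ samples. Hence $\mu_{1/2}(F)\le\mu_q(F)^K$.

Finally take $y\sim\mu_q$. For one list $r\in J$ at a time, replace the common set $y_r$ by the independent sets $Y_\rho$ in the rows $\rho\in I$ of that list. Conditioned on the other lists, this changes an event $\bigcup_\rho\{y_r\in U_\rho\}$ into $\bigcup_\rho\{Y_\rho\in U_\rho\}$. Put $x=\sum_\rho\mu_q(U_\rho)$. The first event has probability at most $\min(1,x)$, and the second has probability at least $1-e^{-x}\ge\min(1,x)/2$. After $u$ steps we have lost a factor of at most $2^u$, and the resulting event implies $g(Y_I)=1$.
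\end{proof}

For an integer $m\ge m_0:=\lceil(2^{k+4}L)^2\rceil$, put $M=k^2m^k$ and $\beta=m^{-K/4}$.

\begin{lemma}\label{lem:hitting}
Suppose that $g$ is closed and $g(P_{\alpha,\pi})=0$. There is a set $W$ of at most $M$ rows from the lists in $J$, depending on $\pi$ only through $S_Q$, such that with conditional probability at least $1-\beta$ every accepted extension meets $W$.
\end{lemma}

\begin{proof}
Put $\tau=u\beta/M$. Place nonnegative weights on the pairs $(\pi,e)$ for which $e$ is accepted under $\pi$. Make the total weight as large as possible subject to three constraints:
\begin{enumerate}
\item[(i)] the pairs with a given $\pi$ weigh at most $\Pr[\pi\mid S_Q]$;
\item[(ii)] the pairs whose extension contains a given row weigh at most $\tau$;
\item[(iii)] the total weight is at most $\beta$.
\end{enumerate}
Let $W$ consist of the rows for which (ii) is tight. Then $|W|\le u\beta/\tau=M$. Suppose that the total is less than $\beta$. By maximality, (i) is tight for every $\pi$ that has an accepted extension avoiding $W$. These $\pi$ have probability less than $\beta$, as required.

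It remains to rule out a total of $\beta$. Distribute the rows of the lists in $J$ independently and uniformly among classes $I_1,\dots,I_m$. Let $Z_c$ be the weight of the pairs with $e\subseteq I_c$. Then $Z_c\le\gamma(I_c)$ by (i), and $\E Z_c=\beta m^{-u}$. Disjoint extensions fall inside $I_c$ independently. By (ii), the extensions meeting a given one weigh at most $u\tau\le\beta m^{-u}$. Therefore
\[
\E Z_c^2\le\beta^2m^{-2u}+\beta\cdot u\tau\cdot m^{-u}\le2(\E Z_c)^2 .
\]
By Paley--Zygmund, $Z_c\ge\E Z_c/2$ with probability at least $1/8$. We can thus fix the classes so that at least $m/8$ of them have $\gamma(I_c)\ge\beta/(2m^k)$. For these, Lemma~\ref{lem:compare} gives
\[
\Pr[g(Y_{I_c})=1]\ge2^{-k-1}m^{-1/4-k/K}\ge2^{-k-1}m^{-1/2}.
\]
The inputs $Y_{I_c}$ are independent and all lie below $Y^{\alpha\gets S_Q}$. Hence
\[
\Pr[g(Y^{\alpha\gets S_Q})=0]\le\exp\bigl(-\sqrt m/2^{k+4}\bigr)\le\varepsilon .
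\]
Closedness now gives $g(P_{\alpha,\pi})=1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:moment}
Every approximator $g$ satisfies $\E N_g^2=O(L^{4k(k-1)})$.
\end{lemma}

\begin{proof}
Fix $m\ge m_0$ and $R\subsetneq[k]$. Let $\alpha$ have type $Q\subseteq R$, and put $u=|R\setminus Q|$. We claim that, conditioned on any value of $S_Q$, at most $M^u$ minimal partial tuples of type $R$ contain $\alpha$, except with probability $\beta\sum_{j<u}M^j$.

We induct on $u$. If $u=0$ or $g(P_{\alpha,\pi})=1$, there is at most one such partial tuple. Otherwise take $W$ from Lemma~\ref{lem:hitting}. Except with probability $\beta$, each of the partial tuples being counted contains a row $\rho\in W$. For $\rho$ in list $r$, apply the induction hypothesis to $\alpha\cup\{\rho\}$, conditioning on $S_r$ as well and then averaging over $S_r$. A union bound over $W$ proves the claim.

Taking $\alpha=\emptyset$ and summing over $R$, we get
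\[
\Pr[N_g>2^kM^{k-1}]\le2^kkM^{k-2}\beta=O(m^{-2k^2-2k}).
\]
The threshold on the left is $O(m^{k(k-1)})$. Summing over $m=m_0,2m_0,4m_0,\dots$ yields $\E N_g^2=O(m_0^{2k(k-1)})$, which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
For general $k$ we have $1-q\ge1/(2K)$. So~\eqref{eq:neg} is at most $n^k\exp(-d(2K)^{-k})\le1/2$ when $d\ge c_k\log n$. Since $N_{h,h'}\le N_hN_{h'}$, Lemma~\ref{lem:moment} and Cauchy--Schwarz let us apply Lemma~\ref{lem:framework} with $B=O(L^{4k(k-1)})$.

For $k=2$ and $d\ge5\log n$, take $q=1/2$ instead. Then~\eqref{eq:neg} is at most $n^{2-5\log(4/3)}=o(1)$, and Lemma~\ref{lem:two} allows $B=L^2$.
\end{proof}

\section{Lower bound in intermediate dimension}\label{sec:mid}

This section proves Theorem~\ref{thm:mid}. Assume $(\log n)^{4k+5}\le d\le n^{6k}$, and set
\[
\ell=\lceil8k\log n\rceil,\quad
p=\Bigl(\frac{k\ln n+1}{d}\Bigr)^{1/k},\quad
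\kappa=\frac1{2p},\quad
\theta=64\ell^3p,\quad
\eta=\theta^k,\quad
\nu=5k\ell^3\eta .
\]
Then $2\le\kappa\le2^\ell$, and $2^{-\ell}\le1/d\le\eta=O(\ell^{3k+1}/d)$. In particular $\nu=o(1)$, $\theta<1$ and $\eta\le1/(2k\ell)$.

Suppose for a contradiction that a monotone circuit for $\Cov$ has size
\begin{equation}\label{eq:size}
s\le\frac{n^k}{16\,\ell^k\nu}.
\end{equation}
The right side is $\Omega(n^kd/\ell^{4k+4})$, so refuting~\eqref{eq:size} proves the theorem. Note that $s\le n^kd\le n^{-k}2^\ell$.

\subsubsection*{Distributions}

Let $Y\sim\mu_{1-p}$. By~\eqref{eq:neg}, $\Pr[\Cov(Y)=1]\le1/e$. Let $H\subseteq[d]$ be an $\eta$-random set, independent of $P$. We write $X\setminus H$ for $X$ with the columns in $H$ set to zero. We write $P^{-r}$ for $P$ with its row in list $r$ emptied.

\subsubsection*{Constructing the approximators}

We need a version of Rossman's robust sunflower lemma~\cite{Ros14}, whose short proof we include.

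\begin{lemma}\label{lem:sunflower}
Let $1\le w\le2\ell$, and let $\mathcal F$ be a family of more than $\kappa^w$ sets of size $w$. There is a set $C_0$ such that $\mathcal L=\{C\setminus C_0:C_0\subseteq C\in\mathcal F\}$ has at least two members, and a $\theta$-random set contains no member of $\mathcal L$ with probability at most $e^{-4\ell^2}$.
\end{lemma}

\begin{proof}
Choose $C_0$ maximal among the sets of size at most $w$ that lie in more than $\kappa^{w-|C_0|}$ members of $\mathcal F$. The empty set qualifies. Then $|\mathcal L|\ge2$ and $v:=w-|C_0|\ge1$. By maximality, a nonempty set $A$ lies in at most $|\mathcal L|\kappa^{-|A|}$ members of $\mathcal L$. Grouping pairs by their intersection, and using $\kappa\theta=32\ell^3$, we find in Janson's inequality that
\[
\bar\Delta\le\lambda^2\Bigl(\bigl(1+\tfrac1{\kappa\theta}\bigr)^v-1\Bigr)\le\frac{2v\lambda^2}{\kappa\theta}\le\frac{\lambda^2}{8\ell^2}.\qedhere
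\]
\end{proof}

An \emph{approximator} is now a monotone CNF of width at most $\ell$ that has at most $\kappa^w$ clauses of width $w$, for each $w$. Leaves are their own approximators. At a gate $g=h\circ h'$ we proceed in three steps.
\begin{enumerate}
\item Write $\tilde h\circ\tilde h'$ as a CNF, using distributivity for OR. It has width at most $2\ell$ and at most $4\kappa^{2\ell}$ clauses.
\item While there are more than $\kappa^w$ clauses of some width $w$, apply Lemma~\ref{lem:sunflower} to them. Replace those that contain $C_0$ by the single clause $C_0$. We call this a \emph{plucking}, and we call the CNF with clause set $\mathcal L$ its \emph{petal CNF}.
\item Delete all clauses of width greater than $\ell$. The result is $\tilde g$.
\end{enumerate}
A plucking can only decrease the function. It changes the value only on inputs that satisfy its petal CNF. It also reduces the number of clauses, so the whole construction has at most $4s\kappa^{2\ell}\le2^{4\ell^2}$ pluckings. Let $F$ be the approximator of the output.

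\subsubsection*{Error bounds}

\begin{lemma}\label{lem:output}
$\Pr[F(P)=1]\le\ell/n$.
\end{lemma}

\begin{proof}
Only Step~3 can increase the value at $Y$. At a given gate it does so with probability at most $\sum_{w>\ell}(\kappa p)^w=2^{-\ell}$. Thus $\Pr[F(Y)=1]\le1/e+s2^{-\ell}<1$, and $F$ has a clause. To satisfy it, $P$ must use one of its at most $\ell$ rows.
\end{proof}

\begin{lemma}\label{lem:petals}
The probability over $P$ and $H$ that $P\setminus H$ satisfies at least one petal CNF is $o(1)$.
\end{lemma}

\begin{proof}
Fix the tuple $i$ and sample $Y'\sim\mu_{1-\theta}$. In each column $t$, look at the $k$ bits of $Y'$ in the rows of $i$. If all are zero, put $t$ in $H$ and choose $\pi(t)$ uniformly. Otherwise choose $\pi(t)$ uniformly among the lists whose bit is $1$. By symmetry $(\pi,H)$ has the right distribution, and $P\setminus H\le Y'$.

The zeros of $Y'$ form a $\theta$-random set. So $Y'$ satisfies a given petal CNF with probability at most $e^{-4\ell^2}$, and a union bound over the pluckings finishes the proof.
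\end{proof}

Call $P$ \emph{critical} for $\varphi$ if $\varphi(P)=1$ and $\varphi(P^{-r})=0$ for all $r\in[k]$. The next lemma shows that this is rare.

\begin{lemma}\label{lem:critical}
If $\varphi$ is a monotone CNF of width at most $\ell$, then $P$ is critical for $\varphi$ with probability at most $\ell^k/n^k$.
\end{lemma}

\begin{proof}
Fix $\pi$. We encode each tuple $i$ for which $P_{i,\pi}$ is critical, starting from $\alpha=\emptyset$. While $\alpha\subsetneq i$, we have $\varphi(P_{\alpha,\pi})=0$. Take the first clause falsified by $P_{\alpha,\pi}$. The input $P_{i,\pi}$ satisfies it through a variable in a row of $i\setminus\alpha$. Record the position of this variable in the clause, and add its row to $\alpha$. The $k$ recorded positions determine $i$.
\end{proof}

When $P$ is accepted but not critical, acceptance usually survives the erasures. The proof is in the spirit of H{\aa}stad's switching lemma~\cite{Has86}.

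\begin{lemma}\label{lem:stable}
Let $\varphi$ be a monotone CNF of width at most $\ell$, and let $r\in[k]$. Then
\[
\Pr_P\Bigl[\varphi(P^{-r})=1\ \text{ and }\ \Pr_H[\varphi(P^{-r}\setminus H)=0]>\nu\Bigr]\le2^{-\ell}.
\]
\end{lemma}

\begin{proof}
Fix $i$ and put $\sigma=1/(2k\ell)$. Let $\Sigma\subseteq[d]$ be $\sigma$-random, and generate $H$ as an $(\eta/\sigma)$-random subset of $\Sigma$.

We maintain a set $E$ of examined columns, initially empty, and the input $Z=P^{-r}\setminus(\Sigma\setminus E)$. If $\varphi(Z)=1$ we stop. Otherwise we perform a round: take the first clause falsified by $Z$, and add all its columns to $E$. The round \emph{succeeds} if some newly added column lies in $\Sigma$. If it does not, we stop. When $\varphi(P^{-r})=1$, every round succeeds, since the chosen clause distinguishes $Z$ from $P^{-r}$.

Condition on the initial value of $Z$. The pairs $(\pi(t),[t\in\Sigma])$ remain independent across columns. A nonzero column of $Z$ is not in $\Sigma$. A zero column is in $\Sigma$ with probability $\sigma/(\sigma+(1-\sigma)/k)\le k\sigma$. The clause chosen in a round depends only on the initial $Z$ and on the columns already examined. Hence each round succeeds with conditional probability at most $\ell k\sigma=1/2$, and $2\ell$ successes occur with probability at most $2^{-2\ell}$.

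By Markov's inequality, for all but a $2^{-\ell}$ fraction of $\pi$, the probability over $\Sigma$ of $2\ell$ successes is at most $2^{-\ell}$. Take such a $\pi$ with $\varphi(P^{-r})=1$. With probability at least $1-2^{-\ell}$, the process ends with $\varphi(Z)=1$ and $|E|\le2\ell^2$. If moreover $H\cap E=\emptyset$, then $P^{-r}\setminus H\ge Z$. Therefore
\[
\Pr_H[\varphi(P^{-r}\setminus H)=0]\le2^{-\ell}+2\ell^2\eta/\sigma\le\nu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mid}]
Call a node $g$ critical if $P$ is critical for $\tilde g$. No leaf is critical, since $k\ge2$. With probability at least $1/2-o(1)$, the input $P$ has all of the following properties.
\begin{enumerate}
\item[(a)] $\Pr_H[P\setminus H\text{ satisfies some petal CNF}]\le1/4$.
\item[(b)] Every non-critical node $h$ with $\tilde h(P)=1$ has $\Pr_H[\tilde h(P\setminus H)=0]\le\nu$.
\item[(c)] At most $1/(8\nu)$ gates are critical.
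\end{enumerate}
Indeed, (a) fails with probability $o(1)$ by Lemma~\ref{lem:petals} and Markov's inequality. A node as in (b) has $\tilde h(P^{-r})=1$ for some $r$, so (b) fails with probability at most $3sk2^{-\ell}=o(1)$ by Lemma~\ref{lem:stable}. Finally, (c) fails with probability at most $1/2$ by Lemma~\ref{lem:critical}, Markov's inequality and~\eqref{eq:size}.

Fix such a $P$. Let $\mathcal D$ be the set of non-critical nodes $h$ with $\tilde h(P)=1$ that feed a critical gate. Call $H$ \emph{good} if $P\setminus H$ satisfies no petal CNF and $\tilde h(P\setminus H)=1$ for all $h\in\mathcal D$. Since $|\mathcal D|\le1/(4\nu)$, the set $H$ is good with probability at least $1/2$.

We prove by induction that every node $g$ with $g(P)=1$ satisfies two statements:
\begin{itemize}
\item $\tilde g(P)=1$;
\item if $g$ is critical, then $\tilde g(P\setminus H)=1$ for every good $H$.
\end{itemize}
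This is clear at the leaves. At an AND gate call both inputs \emph{active}. At an OR gate call one input with value $1$ on $P$ active. Every active $h$ has $\tilde h(P)=1$ by induction. If $H$ is good and $\tilde h(P\setminus H)=1$ for each active $h$, then $\tilde g(P\setminus H)=1$, because no plucking changes a value at $P\setminus H$.

A critical active input meets this condition for every good $H$, by induction. A non-critical one fails it with probability at most $\nu$, by (b). As $2\nu<1/2$, a suitable $H$ exists, and monotonicity gives $\tilde g(P)=1$. If $g$ is critical, its non-critical active inputs lie in $\mathcal D$, so every good $H$ is suitable. This completes the induction.

We conclude that $\Pr[F(P)=1]\ge1/2-o(1)$, contradicting Lemma~\ref{lem:output}.
\end{proof}

\section{A tight bound in large dimension}\label{sec:high}

This section proves Theorem~\ref{thm:high}. Let $d\ge n^{6k}$, and suppose that a monotone circuit for $\Cov$ has size $s\le n^kd/(16k)$. Set
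\[
m=\lceil3k\ln d\rceil,\qquad M=4m^5n^k,
\]
so that $2^{-m}\le(1-1/k)^m\le d^{-3}$.

For a tuple $i$ and a column $t$, the \emph{full clause} $D(i,t)$ is $\{x_{\rho,t}:\rho\in i\}$. A \emph{column clause} is a nonempty subset of a full clause. It is \emph{partial} if it is not full. For a fixed $i$ and uniform $\pi$, the input $P_{i,\pi}$ satisfies a clause of this kind in column $t$, other than $D(i,t)$, with probability at most $1-1/k$. This event depends only on $\pi(t)$.

\subsubsection*{Constructing the approximators}

An \emph{approximator} is now either the constant $0$ or an AND of column clauses with the following properties. It has at most one clause per column, fewer than $m$ partial clauses, and fewer than $M$ clauses in all. Leaves are their own approximators.

We process the gates in topological order and maintain a weight on each pair $(i,t)$, initially zero. A pair is \emph{saturated} once its weight is at least $1/(2k)$. For each $i$, the first $\lfloor d/2\rfloor$ pairs $(i,t)$ to become saturated are \emph{reserved} at the moment they do so. Ties are broken arbitrarily.

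\begin{itemize}
\item $g=h\wedge h'$. If $\tilde h$ or $\tilde h'$ is $0$, put $\tilde g=0$. Otherwise collect their clauses, and replace any two in the same column by their intersection. If an intersection is empty, put $\tilde g=0$. Otherwise call the resulting CNF $\varphi_g$. If it has at least $m$ partial clauses or at least $M$ clauses, we \emph{truncate} it and put $\tilde g=0$. If not, put $\tilde g=\varphi_g$.

\item $g=h\vee h'$. If one of $\tilde h,\tilde h'$ is $0$, let $\tilde g$ be the other. Otherwise, in each column where they have clauses $C,C'$ whose union is a column clause, form $C\cup C'$.

For the wire $a$ from $h$ to $g$, let $T_a$ consist of the columns $t$ with two properties: $\tilde h$ has a partial clause in column $t$, and the clause just formed there is a full clause $D(i,t)$ whose pair was not saturated before this gate. Add $1/|T_a|$ to the weight of each of these pairs. Do the same for the wire from $h'$.

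Finally delete every full clause whose pair is now reserved. The remaining clauses form $\tilde g$.
\end{itemize}

At an OR gate, each new clause lies in a column used by $\tilde h$, and it is partial only if the clause of $\tilde h$ there is partial. So $\tilde g$ is an approximator. Note also that $|T_a|<m$, and that each gate adds total weight at most $2$. Let $F$ be the approximator of the output.

\subsubsection*{Error bounds}

\begin{lemma}\label{lem:reject}
$F$ is not the constant $1$.
\end{lemma}

\begin{proof}
Independently for each tuple $i$, choose $b(i)$ uniformly among the columns $t$ for which $(i,t)$ is never reserved. There are at least $d/2$ such columns. Let $Y$ be zero exactly on $\bigcup_iD(i,b(i))$. Then $\Cov(Y)=0$.

We require that $b$ be injective. We also require, for each OR gate $h\vee h'$, that at most one tuple $i$ has $b(i)$ among the fewer than $2M$ columns used by $\tilde h$ or $\tilde h'$. These requirements fail with probability at most
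\[
\frac{2n^{2k}}d+sn^{2k}\Bigl(\frac{4M}d\Bigr)^2=O\Bigl(\frac{n^{5k}m^{10}}d\Bigr)=O(d^{-1/6}\log^{10}d)=o(1).
\]
Fix a $b$ that meets them.

We show by induction that $g(Y)=0$ implies $\tilde g(Y)=0$. At an AND gate this holds because $\tilde g\le\tilde h\wedge\tilde h'$. At an OR gate, both $\tilde h$ and $\tilde h'$ reject $Y$, and we may assume that neither is the constant $0$. They then have clauses $C,C'$ falsified by $Y$. By the two requirements, both lie in the same clause $D(i,b(i))$. So $C\cup C'$ is formed. It is not deleted, since $(i,b(i))$ is not reserved, and $Y$ falsifies it. Thus $F(Y)=0$.
\end{proof}

Call a tuple $i$ \emph{light} if every pair $(i,t)$ that ever becomes saturated is reserved. At most $4ks$ pairs become saturated, and a tuple that is not light accounts for more than $d/2$ of them. As $8ks/d\le n^k/2$, at least half of the tuples are light.

\begin{lemma}\label{lem:accept}
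For every light tuple $i$ there is a colouring $\pi$ with $F(P_{i,\pi})=1$.
\end{lemma}

\begin{proof}
Fix $i$, choose $\pi$ uniformly, and write $P=P_{i,\pi}$.

\emph{Auxiliary events.} For a wire $a$ from $h$ with $T_a\ne\emptyset$, let $E_a$ be the event that $P$ satisfies the clauses of $\tilde h$ in the columns of $T_a$. These clauses are partial, so
\[
\Pr[E_a]\le(1-1/k)^{|T_a|}\le k/|T_a| .
\]
Let $\mathcal J(t)$ be the set of wires that added weight to $(i,t)$ at a gate after which this pair was still unsaturated. Let $E(t)=\bigcup_{a\in\mathcal J(t)}E_a$. The wires in $\mathcal J(t)$ added less than $1/(2k)$ in total, so $\Pr[E(t)]\le1/2$.

Every increment of a weight is at least $1/m$, and no weight exceeds $3$. Hence $|\mathcal J(t)|\le m$, and $E(t)$ is determined by the colours of the at most $m^2$ columns in $\bigcup_{a\in\mathcal J(t)}T_a$. For the same reason, a given column lies in $T_a$ for at most $3mn^k$ wires $a$. Since $a\in\mathcal J(t)$ implies $t\in T_a$, that column is used by at most $3m^2n^k$ of the events $E(t)$. So each $E(t)$ shares a column with at most $3m^4n^k$ of these events, itself included. Choosing greedily, any $3m^5n^k$ of the events include $m$ that use pairwise disjoint sets of columns. They therefore all hold with probability at most $2^{-m}$.

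\emph{The first error.} Suppose that $F(P)=0$, and let $g$ be the first gate with $g(P)=1$ and $\tilde g(P)=0$. At an OR gate we have $\tilde g\ge\tilde h\vee\tilde h'$. At an AND gate, taking intersections does not change the value on $P$, because $P$ has exactly one $1$ in each column. So $g$ is a truncated AND gate and $\varphi_g(P)=1$.

We claim that $E(t)$ holds for every clause $D(i,t)$ of $\varphi_g$. This clause belongs to the approximator of an input of $g$, and that input accepts $P$. From there we walk towards the leaves, through nodes $v$ with $v(P)=1$ and $D(i,t)\in\tilde v$. Such a node is never a leaf, as $k\ge2$.
\begin{itemize}
\item If $v$ is an AND gate, the approximator of one of its inputs contains $D(i,t)$. We move to that input.
\item If $v$ is an OR gate, choose an input $h$ with $h(P)=1$. By the choice of $g$ we have $\tilde h(P)=1$. So $\tilde h$ is not $0$, and it has a clause $C\subseteq D(i,t)$. If $C$ is full, we move to $h$. If $C$ is partial, we stop.
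\end{itemize}
When we stop, $D(i,t)$ was formed at $v$ and not deleted. Since $i$ is light, $(i,t)$ was unsaturated after $v$ was processed. The wire $a$ from $h$ to $v$ therefore lies in $\mathcal J(t)$, and $E_a$ holds because $\tilde h(P)=1$. This proves the claim.

\emph{Union bound.} Fix a truncated gate $g$. If $\varphi_g$ has at least $m$ clauses that are not of the form $D(i,t)$, then $\Pr[\varphi_g(P)=1]\le(1-1/k)^m\le d^{-3}$. Otherwise it has at least $M-m\ge3m^5n^k$ clauses of that form. By the claim, $g$ is then the first error with probability at most $2^{-m}\le d^{-3}$. Hence $\Pr[F(P)=0]\le sd^{-3}<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
By Lemmas~\ref{lem:reject} and~\ref{lem:accept}, $F$ is not constant. So it has a clause, which involves at most $k$ rows. By Lemma~\ref{lem:accept}, every light tuple contains one of these rows. This gives $n^k/2\le kn^{k-1}$, which is false for $n>2k$. The upper bound is exhaustive search.
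\end{proof}

\begin{remark}[What remains open]\label{rem:open}
The proof of Lemma~\ref{lem:reject} gives every tuple a column of its own, so it requires $d\ge n^k$. In smaller dimension many tuples must share their uncovered column, and we do not know how to avoid the reserved pairs. Whether the complexity is $\Theta(n^kd)$ for $d=n^{\epsilon}$, or even for $d=c_k\log n$, is left open. So is the smallest valid constant $c_k$. For $k=2$, the least constant $c$ for which dimension $c\log n$ forces size $n^{2-o(1)}$ lies between $1$ and $5$.
\end{remark}

\end{document}
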